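\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ldens}{\underline{\mathrm{dens}}\,}
\newcommand{\FHC}{\mathrm{FHC}}
\newcommand{\UFHC}{\mathrm{UFHC}}
\newcommand{\ERG}{\mathrm{ERG}}

\title{Complexity of frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[3]
\begin{document}
\begin{abstract}
We prove that the frequently hypercyclic operators on $\ell^p(\N)$ ($1\le p<\infty$) or $c_0(\N)$ of norm at most $M$, where $M>1$, form a complete analytic set, and thus not a Borel set. In contrast, ergodicity is a Borel property of Hilbert space operators.
\end{abstract}
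\maketitle

\section{Introduction}

Let $T$ be an operator on a separable Banach space $X$, and write $\mathcal N_T(x,U)=\{i\ge 0:T^ix\in U\}$. A vector $x$ is hypercyclic for $T$ if $\mathcal N_T(x,U)$ is infinite for all non-empty open sets $U$. It is frequently hypercyclic if all these sets have positive lower density, and $\mathcal U$-frequently hypercyclic if they all have positive upper density. The same names are given to operators possessing such a vector. An operator is chaotic if it is hypercyclic with dense periodic points, and ergodic if it admits an ergodic invariant Borel probability measure with full support. By the pointwise ergodic theorem, frequent hypercyclicity lies between ergodicity and $\mathcal U$-frequent hypercyclicity.

Birkhoff's transitivity theorem reduces hypercyclicity to countably many conditions on finite pieces of orbits. Bonilla and Grosse-Erdmann~\cite{Bon} obtained such a reduction for $\mathcal U$-frequent hypercyclicity. None has been found for frequent hypercyclicity since Bayart and Grivaux introduced this notion~\cite{BG}. It is observed in \cite{Bon} that Birkhoff's category argument cannot be imitated, because frequently hypercyclic vectors always form a meagre set. This does not exclude a characterization obtained by other means. For weighted shifts on $\ell^p$, for example, Bayart and Ruzsa~\cite{BR} proved that frequent hypercyclicity amounts to the convergence of an explicit series.

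Descriptive set theory makes the problem precise, since a property expressed by countable quantification over open or closed conditions on $T$ defines a Borel set of operators. For $M>1$, let $\mathfrak B_M(X)$ be the set of operators of norm at most $M$. It is a Polish space for the strong operator topology SOT and, if $X$ is a Hilbert space $H$, also for the strong$^*$ operator topology SOT$^*$. We denote by $\ERG_M(X)\subset\FHC_M(X)\subset\UFHC_M(X)$ its subsets of ergodic, frequently hypercyclic and $\mathcal U$-frequently hypercyclic operators. Grivaux, Matheron and Menet~\cite{GMM} studied the complexity of the classes of linear dynamics in $(\mathfrak B_M(H),\mathrm{SOT}^*)$. They proved that chaos and topological mixing have Borel class exactly $\mathbf\Pi^0_3$, that distributional chaos is not Borel, and that $\UFHC_M(H)$ is $\mathbf\Pi^0_4$ but neither $\mathbf\Pi^0_3$ nor $\mathbf\Sigma^0_3$. Their work leaves open whether $\FHC_M(H)$ and $\ERG_M(H)$ are Borel, and to our knowledge this has not been decided since. The recent paper \cite{GL} concerns the complexity of sets of vectors for a fixed operator.

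We show that frequent hypercyclicity is not a Borel property, and that it therefore has no characterization of the above kind. We construct a norm-continuous family $(T_\sigma)$ of invertible chaotic operators, indexed by the subsets $\sigma$ of a countable tree, such that $T_\sigma$ is frequently hypercyclic if and only if $\sigma$ contains an infinite branch. It follows that $\FHC_M(X)$ is complete analytic for $X=\ell^p(\N)$ or $c_0(\N)$. The construction works on every separable Banach space with a complemented copy of one of these spaces. Moreover, $T_\sigma^{-1}$ is frequently hypercyclic for every $\sigma$, so the problem is no simpler for operators with a frequently hypercyclic inverse. In the last section we locate the two neighbouring classes: $\ERG_M(H)$ is $\mathbf\Pi^0_3$-complete, and $\UFHC_M(H)$ is the intersection of a $\mathbf\Pi^0_3$ set and a $\mathbf\Sigma^0_3$ set.

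Our operators are modelled on the operators of C-type of \cite{Menet1,GMM}. The main idea comes from Menet's $\mathcal U$-frequently hypercyclic operator whose inverse is not $\mathcal U$-frequently hypercyclic~\cite{Menet2}; see also \cite{Menet3} for frequent hypercyclicity on $\ell^1$. In \cite{Menet2}, a long run of weights equal to $1$ is placed asymmetrically in each block, so that in one direction of time a short approximation costs a much longer wait. We impose such a wait on all interactions between blocks except those that follow the edges selected by $\sigma$.

Background can be found in \cite{BM,GP} for linear dynamics and in \cite{Kechris} for descriptive set theory.

\section{Operators of C-type with windows}

In Sections 2 to 4, $X=Z\oplus\ell^p(\N)$ with $1\le p<\infty$, or $X=Z\oplus c_0(\N)$, equipped with the sum of the two norms. Here $Z$ is a separable Banach space, possibly $\{0\}$, and the scalars are real or complex. We denote by $(e_k)_{k\ge0}$ the canonical basis of the second summand and we fix $1<\rho<M$. The construction involves the following data:
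\begin{itemize}
\item[-] the map $\varphi$ given by $\varphi(n)=n-2^{k-1}$ for $n\in[2^{k-1},2^k)$ and $k\ge1$; it satisfies $\varphi(n)<n$, and every $l\ge 0$ has infinitely many preimages;
\item[-] a sequence $(L_n)_{n\ge1}$ of positive integers such that $L_n$ is a multiple of $\Delta_{n-1}$, where
\[\Delta_0=1,\qquad D_n=2^{3n+2}L_n,\qquad \Delta_n=3D_n\quad(n\ge 1);\]
\item[-] a point $\sigma=(\sigma_n)_{n\ge1}$ of the Cantor space $\mathcal C=\{0,1\}^{\N\setminus\{0\}}$.
\end{itemize}
We say that $n$ is a \emph{child} of $l$ if $\varphi(n)=l$ and $\sigma_n=1$. The \emph{descendants} of $l$ are its children, their children, and so on. A \emph{branch} of $\sigma$ is an infinite sequence $(n_k)_{k\ge0}$ such that $n_k$ is a child of $n_{k-1}$ for every $k\ge1$. The sequence $(L_n)$ will be chosen at the end of Section~4, independently of $\sigma$.

Let $b_0=0$ and $b_{n+1}=b_n+\Delta_n$. The $n$-th block is spanned by the vectors $e_{b_n+j}$ with $0\le j<\Delta_n$. The block $0$ has no window. For $n\ge1$, the \emph{windows} of the $n$-th block are the following $n^2+2$ intervals of integers $J=[a,a+\ell)$, each of which is given a \emph{type}:
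\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|c}
\text{window}&a&\ell&\text{type}\\ \hline
J^n_{m,r}\ \ (1\le m,r\le n)&(1-2^{1-m}+2^{-m-r})D_n&2^{-m-2r}D_n&r\\
J^n_*&(1-2^{-n})D_n&2^{-n}D_n&n\\
J^n_0&2D_n&D_n&0
\end{array}
\]
The \emph{waiting zone} of a window of type $r\ge1$ is the interval $[a+\ell,a+2^r\ell)$. The window $J^n_{m,r}$ and its waiting zone together form the interval $(1-2^{1-m})D_n+[2^{-m-r}D_n,2^{1-m-r}D_n)$, which lies in
\[I^n_m:=\big[(1-2^{1-m})D_n,(1-2^{-m})D_n\big).\]
The intervals $I^n_1,\dots,I^n_n,J^n_*$ partition $[0,D_n)$, and the waiting zone of $J^n_*$ lies in $[D_n,2D_n)$. We thus have the following properties:
\begin{itemize}
\item[-] the windows are pairwise disjoint, and none of them meets $[D_n,2D_n)$ or a waiting zone;
\item[-] for each window, $a$ and $\ell$ are positive multiples of $4L_n$, and neither $a-1$ nor $a+\ell$ (modulo $\Delta_n$) belongs to a window.
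\end{itemize}

Let $h_n(j)=\min\{j-a,a+\ell-j\}$ if $j$ belongs to the window $[a,a+\ell)$, and $h_n(j)=0$ if $j$ belongs to no window. We rescale the basis by setting
\[\theta_n=\Delta_n^{-2}\quad\text{and}\quad f_{n,j}=\theta_n^{-1}\rho^{-h_n(j)}e_{b_n+j}\qquad(n\ge 0,\ 0\le j<\Delta_n).\]
Positions in the $n$-th block are from now on read modulo $\Delta_n$. We write $x(n,j)$ for the coefficient of $f_{n,j}$ in a vector $x$. Note that
\begin{equation}\label{outside}
|x(n,j)|\le\theta_n\|x\|\quad\text{if $j$ belongs to no window.}
\end{equation}
Let $X_n=Z\oplus\mathrm{span}\{e_k:k<b_{n+1}\}$. Let $R$ be the operator equal to the identity on $Z$ and such that $Rf_{n,j}=f_{n,j+1}$. On each block, $R$ is a cyclic weighted shift whose weights are $1/\rho$ on the first half of each window, $\rho$ on the second half, and $1$ elsewhere. Hence $\|R\|\le\rho$ and $\|R^{-1}\|\le\rho$.

We also need a dense sequence of targets. Let $Z_0$ be a countable dense subset of $Z$ containing $0$. Consider the pairs $(z,q)$, where $z\in Z_0$ and $q=(q_k)_{k\ge0}$ is a finitely supported sequence of scalars with rational real and imaginary parts. Before choosing $(L_n)$, we fix a sequence $(z_r,q^r)_{r\ge1}$ of such pairs in which each pair occurs infinitely often and $q^r$ is supported in $[0,r)$. We set
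\[y_r=z_r+\sum_{n\ge0}\sum_{0\le j<\Delta_n}q^r_{b_n+j}f_{n,j}.\]
The sequence $(y_r)$ is dense in $X$, and every finite sum of vectors $f_{n,j}$ occurs in it infinitely often. Since $r\le b_r$, the vector $y_r$ belongs to $X_{r-1}$ and depends only on $L_1,\dots,L_{r-1}$. The \emph{target} of a window $J$ of the $n$-th block is the vector of $X_{n-1}$ given by
\[y_J=\begin{cases}y_r&\text{if $J$ has type }r\ge1,\\ \sigma_nf_{\varphi(n),0}&\text{if $J$ has type }0.\end{cases}\]

\begin{definition}
The operator $T_\sigma$ is the identity on $Z$ and satisfies
\[
T_\sigma f_{n,j}=\begin{cases}
f_{n,j+1}+y_J&\text{if $j=a-1$ for a window $J=[a,a+\ell)$},\\
f_{n,j+1}-y_J&\text{if $j=a+\ell-1$ for a window $J=[a,a+\ell)$},\\
f_{n,j+1}&\text{otherwise}.
\end{cases}
\]
\end{definition}

We set
\[Y_n=\max\{\|y_1\|,\dots,\|y_n\|,\|f_{\varphi(n),0}\|\}\quad\text{and}\quad v_n=(n^2+2)(1+\rho)\theta_nY_n.\]

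\begin{prop}\label{basic}
Assume that
\begin{equation}\label{C1}
v_n\le2^{-n}\Big(\frac1\rho-\frac1M\Big)\quad\text{for every }n\ge1.
\end{equation}
Then $T_\sigma$ is invertible, $\|T_\sigma\|\le M$, $\|T_\sigma^{-1}\|\le M$, and $\sigma\mapsto T_\sigma$ is norm-continuous. For every $n\ge 0$, the space $X_n$ is invariant under $T_\sigma$, and $T_\sigma^{\Delta_n}$ is the identity on $X_n$. Finally, for every $j\in\mathbb Z$, we have $T_\sigma^jf_{n,0}=u_{n,j}$, where
\begin{equation}\label{orbit}
u_{n,j}:=\begin{cases}f_{n,j}+T_\sigma^jy_J&\text{if $j$ belongs to the window $J$},\\ f_{n,j}&\text{if $j$ belongs to no window}.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
We have $T_\sigma=R+\sum_{n\ge1}V_n$, where
\[V_nx=\sum_{J=[a,a+\ell)}\big(x(n,a-1)-x(n,a+\ell-1)\big)y_J\]
and $J$ runs over the windows of the $n$-th block. Since $h_n(a-1)=0$ and $h_n(a+\ell-1)=1$, we get $\|V_n\|\le v_n$ and thus $\|T_\sigma-R\|\le\kappa:=1/\rho-1/M$. Therefore $\|T_\sigma\|\le\rho+\kappa\le M$, and the Neumann series shows that $T_\sigma$ is invertible with $\|T_\sigma^{-1}\|\le\rho/(1-\rho\kappa)=M$. Continuity holds because $V_n$ depends on $\sigma$ only through $\sigma_n$ and $\sum v_n<\infty$.

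We prove the other assertions by induction on $n$, the case $n=0$ being clear. Let $J=[a,a+\ell)$ be a window of the $n$-th block. As $\Delta_{n-1}$ divides $a$, $\ell$ and $\Delta_n$, we have $T_\sigma^ay_J=T_\sigma^{a+\ell}y_J=y_J$, and $u_{n,j}$ depends only on $j$ modulo $\Delta_n$. Hence
\begin{align*}
T_\sigma u_{n,a-1}&=f_{n,a}+y_J=u_{n,a},\\
T_\sigma u_{n,a+\ell-1}&=f_{n,a+\ell}-y_J+T_\sigma^{a+\ell}y_J=u_{n,a+\ell}.
\end{align*}
For the remaining positions, $T_\sigma u_{n,j}=u_{n,j+1}$ is immediate. So $T_\sigma$ permutes cyclically the vectors $u_{n,j}$, which together with $X_{n-1}$ span $X_n$. Since $u_{n,0}=f_{n,0}$, the proof is complete.
\end{proof}

We assume \eqref{C1} in the next two sections, and we write $T$ for $T_\sigma$ when $\sigma$ is fixed.

\section{$T_\sigma$ is frequently hypercyclic if $\sigma$ has a branch}

Our frequently hypercyclic vectors will be limits of periodic vectors, each of which follows the previous one for a long time. This scheme comes from the periodic point criterion of \cite{GMM}. We use it in the following form.

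\begin{lemma}\label{glue}
Let $S$ be an operator on $X$, let $(x_k)_{k\ge0}$ be a sequence in $X$, and let $(t_k)_{k\ge1}$ be positive integers with $t_{k+1}\ge24t_k$. Assume that
\begin{enumerate}
\item $\|S^i(x_k-x_{k-1})\|\le2^{-k}$ for every $k\ge1$ and every $0\le i\le t_k$;
\item for every $r\ge1$, there exists $c_r>0$ such that for every $k\ge r$ and every $N\ge24t_k$,
\[\#\{0\le i<N:\|S^ix_k-y_r\|\le2^{-k}\}\ge c_rN.\]
\end{enumerate}
Then $S$ is frequently hypercyclic.
\end{lemma}

\begin{proof}
By (1), $(x_k)$ converges to a vector $x$, and $\|S^i(x-x_k)\|\le2^{-k}$ for $0\le i\le t_{k+1}$. Fix $r$. Given $N\ge24t_r$, let $k\ge r$ be such that $24t_k\le N<24t_{k+1}$, and put $N'=\min\{N,t_{k+1}\}$. Then $N'\ge24t_k$ and $N'\ge N/24$. Applying (2) to $N'$, we find at least $c_rN/24$ integers $i\in[0,N)$ with $\|S^ix-y_r\|\le2^{1-k}$. Since $k\to\infty$ as $N\to\infty$ and $(y_r)$ is dense, $x$ is frequently hypercyclic.
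\end{proof}

The \emph{core} of a window $[a,a+\ell)$ is the interval $[a+\ell/4,a+3\ell/4]$. On a core we have $h_n(j)\ge L_n$. Under the condition
\begin{equation}\label{C2}
\Delta_n^2\,\rho^{-L_n}\le2^{-n}\quad\text{for every }n\ge1,
\end{equation}
we therefore have $\|f_{n,j}\|\le2^{-n}$ whenever $j$ belongs to a core. By \eqref{orbit}, the orbit of $f_{n,0}$ then follows the orbit of $y_J$ while it crosses the core of $J$. The windows $J^n_{m,r}$ will provide the visits required in (2). For (1), we will use the windows $J^n_0$ in the case of $T$ and the windows $J^n_*$ in the case of $T^{-1}$.

\begin{prop}\label{positive}
Assume \eqref{C2}. If $\sigma$ has a branch, then $T_\sigma$ is frequently hypercyclic. Moreover, $T_\sigma^{-1}$ is frequently hypercyclic for every $\sigma$.
\end{prop}

\begin{proof}
Let $c_r=2^{-2r-5}/\Delta_{r-1}$. For $n\ge r$, say that $j\in\mathbb Z$ is \emph{$(n,r)$-good} if $\|u_{n,j}-y_r\|\le2^{-n}$. Since $T^{\Delta_{r-1}}y_r=y_r$, every multiple of $\Delta_{r-1}$ in the core of $J^n_{m,r}$ is $(n,r)$-good. This core has length $2^{-m-2r-1}D_n$, so that for $1\le m\le n$,
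\begin{equation}\label{good1}
\text{$I^n_m$ contains at least $c_r2^{4-m}D_n$ integers which are $(n,r)$-good.}
\end{equation}
If $N\ge\Delta_n$, then $\lfloor N/\Delta_n\rfloor\ge N/(6D_n)$. Using periodicity and \eqref{good1} with $m=1$, we see that
\begin{equation}\label{good2}
\text{among $N\ge\Delta_n$ consecutive integers, at least $c_rN$ are $(n,r)$-good.}
\end{equation}

Suppose first that $(n_k)_{k\ge0}$ is a branch of $\sigma$, and note that $n_k\ge k$. We set
\[j_0=0,\qquad j_k=\tfrac52D_{n_k}+j_{k-1},\qquad t_k=\tfrac18D_{n_k},\qquad x_k=u_{n_k,j_k}.\]
By induction, $0\le j_{k-1}<\Delta_{n_{k-1}}\le L_{n_k}\le t_k$ for every $k\ge1$. Thus $j_k+i$ lies in the core of $J^{n_k}_0$ for $0\le i\le t_k$. The target of this window is $f_{n_{k-1},0}$, and $j_k\equiv j_{k-1}$ modulo $\Delta_{n_{k-1}}$. Hence, for these $i$,
\[T^ix_k=f_{n_k,j_k+i}+T^{j_k+i}f_{n_{k-1},0}=f_{n_k,j_k+i}+T^ix_{k-1}.\]
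This gives (1) in Lemma~\ref{glue}. We also have $24t_k=\Delta_{n_k}\le t_{k+1}$, and (2) follows from \eqref{good2}. So $T$ is frequently hypercyclic.

Now let $\sigma$ be arbitrary. Let $n_0=0$ and $x_0=0$. If $x_{k-1}$ is a finite sum of vectors $f_{n,j}$, we can choose $n_k>n_{k-1}$ with $y_{n_k}=x_{k-1}$. We set
\[j_k=(1-2^{-n_k-1})D_{n_k},\qquad t_k=2^{-n_k-2}D_{n_k},\qquad x_k=u_{n_k,j_k}.\]
The integer $j_k$ is a multiple of $L_{n_k}$, and $j_k-i$ lies in the core of $J^{n_k}_*$ for $0\le i\le t_k$. For these $i$, we get
\[T^{-i}x_k=f_{n_k,j_k-i}+T^{-i}x_{k-1}.\]
In particular, $x_k$ is again a finite sum of vectors $f_{n,j}$, and (1) holds for $S=T^{-1}$. Moreover, $t_{k+1}\ge L_{n_{k+1}}\ge\Delta_{n_k}\ge24t_k$.

It remains to check (2). Let $k\ge r$, $n=n_k$ and $N\ge24t_k=6\cdot2^{-n}D_n$. We need $c_rN$ integers in $(j_k-N,j_k]$ which are $(n,r)$-good. If $N\ge\Delta_n$, they are given by \eqref{good2}. Otherwise, let $m$ be the smallest positive integer with $2^{1-m}D_n\le N$. Then $m\le n$ and $N<2^{3-m}D_n$. Since $(1-2^{-n})D_n<j_k<D_n$, the interval $(j_k-N,j_k]$ contains $I^n_m$, and we conclude by \eqref{good1}.
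\end{proof}

The second construction cannot be used for $T$. A coordinate starting in $J^n_*$ and moving forwards soon enters a waiting zone about $2^n$ times longer than the window, and there it is large. The same happens in every window of large type. We will see that a frequently hypercyclic vector can therefore get rid of a large coordinate in a distant block only with the help of the children of this block, and that this produces a branch.

\section{$T_\sigma$ is not frequently hypercyclic if $\sigma$ has no branch}

Let $P_n$ and $Q_n$ be the natural projections onto the $n$-th block and onto $X_n$ respectively, and let
\[|x|_n=\max_j|x(n,j)|.\]
Then $|Rx|_n=|x|_n$ and $|x|_n\le M^{\Delta_n}\|x\|$. Let $\Phi$ be the linear map on $\bigcup_nX_n$ which is the identity on $Z$ and sends $u_{n,j}$ to $f_{n,j}$. It maps each $X_n$ onto itself and satisfies $\Phi T=R\Phi$. We set
\[C_n=\max_{\sigma}\|\Phi Q_n\|\quad\text{and}\quad\gamma_n=\frac{\theta_n}{\Delta_nM^{2\Delta_n}C_n}.\]
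The restriction of $\Phi$ to $X_n$ is bounded and depends only on $L_1,\dots,L_n$ and $\sigma_1,\dots,\sigma_n$. Thus $C_n$ is finite and depends only on $L_1,\dots,L_n$. Moreover $1\le C_n\le C_{n+1}$, so $(\gamma_n)$ is decreasing. Our last condition is
\begin{equation}\label{C3}
\max\Big\{v_n,\frac{6Y_n}{\Delta_n}\Big\}\le2^{-n}\gamma_{n-1}\quad\text{for every }n\ge1.
\end{equation}
It implies that $\sum_{n>l}\|V_n\|\le2^{-l}\gamma_l$ for every $l\ge0$.

We need two comparisons between $T$ and $R$. The first one holds during one period of a block.

\begin{lemma}\label{short}
Assume \eqref{C3}. If $\|x\|\le1$, $l\ge0$ and $0\le i\le\Delta_l$, then $|T^ix-R^ix|_l\le\theta_l$.
\end{lemma}

\begin{proof}
As $V_n$ takes its values in $X_{n-1}$, we have $P_lT-RP_l=P_l\sum_{n>l}V_n$, and this operator has norm at most $\gamma_l$. The identity
\[P_lT^i-R^iP_l=\sum_{k=0}^{i-1}R^{i-1-k}(P_lT-RP_l)T^k\]
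then gives $|T^ix-R^ix|_l\le\Delta_lM^{2\Delta_l}\gamma_l\le\theta_l$.
\end{proof}

The second one holds for arbitrarily long times, and its hypothesis concerns only the two ends of the piece of orbit. We say that a window of the $n$-th block \emph{acts on $l$} if its type is greater than $l$, or if its type is $0$ and $n$ is a child of $l$. In both cases, $n>l$.

\begin{lemma}\label{long}
Assume \eqref{C3}. Let $x\in X$ and $i,l\ge0$. Suppose that
\[|x(n,j)|\le3\theta_n\quad\text{and}\quad|(T^ix)(n,j)|\le3\theta_n\]
whenever $j$ belongs to a window of the $n$-th block which acts on $l$. Then $|T^ix-R^ix|_l\le\theta_l$.
\end{lemma}

\begin{proof}
For every $K$, we have $Q_KT-TQ_K=Q_K\sum_{n>K}V_n$. Since $\Phi T=R\Phi$ on $X_K$, it follows that
\[\|\Phi Q_KT-R\Phi Q_K\|\le C_K2^{-K}\gamma_K\le2^{-K}.\]
The integer $i$ being fixed, a telescoping sum as in the previous proof shows that
\begin{equation}\label{limit}
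\Phi Q_KT^ix-R^i\Phi Q_Kx\xrightarrow[K\to\infty]{}0.
\end{equation}
By \eqref{orbit}, $\Phi f_{n,j}=f_{n,j}-R^j\Phi y_J$ if $j$ belongs to the window $J$, and $\Phi f_{n,j}=f_{n,j}$ if $j$ belongs to no window. For $w\in X$ and $K\ge l$, we therefore have
\[P_l(w-\Phi Q_Kw)=\sum_{n=1}^K\sum_J\sum_{j\in J}w(n,j)\,R^jP_l\Phi y_J,\]
where $J$ runs over the windows of the $n$-th block. If $J$ has type $r\ge1$, then $\Phi y_J\in X_{r-1}$. If $J$ has type $0$, then $\Phi y_J=\sigma_nf_{\varphi(n),0}$. So $P_l\Phi y_J=0$ unless $J$ acts on $l$, in which case $|\Phi y_J|_l\le M^{\Delta_{n-1}}C_{n-1}Y_n$. For $w=x$ and for $w=T^ix$, the hypothesis and \eqref{C3} now give
\[|w-\Phi Q_Kw|_l\le\sum_{n>l}3\theta_n\Delta_nM^{\Delta_{n-1}}C_{n-1}Y_n\le\sum_{n>l}2^{-n-1}\theta_{n-1}\le\frac{\theta_l}2.\]
Since $R$ preserves $|\cdot|_l$, the result follows from \eqref{limit}.
\end{proof}

The times at which we apply Lemma~\ref{long} are supplied by a form of Pliss's lemma~\cite{Pliss}, whose short proof we include.

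\begin{lemma}\label{pliss}
Let $A\subset\N$ and $0<\delta<\ldens A$. Then
\[A^*=\{i\ge0:\#(A\cap[i,i+N))\ge\delta N\text{ for every }N\ge1\}\]
is a subset of $A$ with positive lower density.
\end{lemma}

\begin{proof}
Taking $N=1$ shows that $A^*\subset A$. Let $g(i)=\#(A\cap[0,i))-\delta i$. There is $c>0$ such that $g(i)\ge ci$ for all large $i$. For each integer $q\ge0$, let $i_q$ be the largest $i$ with $g(i)\le q$. Then $g(i)>g(i_q)$ for $i>i_q$, so that $i_q\in A^*$. Since $g(i+1)\le g(i)+1$, we have $q-1<g(i_q)\le q$. Hence the integers $i_q$ are distinct, and $i_q\le q/c$ for all large $q$.
\end{proof}

\begin{prop}\label{negative}
Assume \eqref{C3}. If $\sigma$ has no branch, then every hypercyclic vector $x$ for $T_\sigma$ satisfies
\[\ldens\{i\ge0:\|T_\sigma^ix\|\le1\}=0.\]
In particular, $T_\sigma$ is not frequently hypercyclic.
\end{prop}

\begin{proof}
Suppose that $x$ is hypercyclic and that $A=\{i:\|T^ix\|\le1\}$ has lower density greater than some $\delta>0$. Let $A^*$ be given by Lemma~\ref{pliss}. Replacing $x$ by $T^{i_0}x$ for some $i_0\in A^*$, we may assume that $0\in A^*$. Fix $r_0\ge1$ with $2^{-r_0}<\delta$. We will reach a contradiction by showing that $A^*$ has density $0$.

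\smallskip
\emph{Step 1. If $i\in A^*$ and $j$ belongs to a window of type $r\ge r_0$ of the $n$-th block, then $|(T^ix)(n,j)|\le2\theta_n$.}

Let $[a,a+\ell)$ be this window and suppose that $|(T^ix)(n,j)|>2\theta_n$. Since $\|T^ix\|\le1$, Lemma~\ref{short} gives $|(T^{i+k}x)(n,j+k)|>\theta_n$ for $0\le k\le\Delta_n$. The waiting zone meets no window, so \eqref{outside} implies that $i+k\notin A$ whenever $a+\ell\le j+k<a+2^r\ell$. For $N=a+2^r\ell-j$, we obtain
\[\#(A\cap[i,i+N))\le a+\ell-j\le2^{-r}N<\delta N,\]
which contradicts $i\in A^*$.

\smallskip
\emph{Step 2. The set $\Lambda=\{n\ge0:|x|_n>2\theta_n\}$ is infinite.}

Suppose that $\Lambda\subset[0,l_0)$. Let $K\ge l_0$, $w=Q_Kx$ and $i\ge0$. We claim that $|T^iw|_l\le3\theta_l$ for every $l\ge l_0$. This is clear for $l>K$. If $l\ge l_0$ and the claim holds for all indices greater than $l$, then Lemma~\ref{long} applies to $w$ and gives $|T^iw|_l\le|w|_l+\theta_l\le3\theta_l$. The claim follows by downward induction. Letting $K\to\infty$, we get $|T^ix|_{l_0}\le3\theta_{l_0}$ for every $i$, which is impossible for a hypercyclic vector.

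\smallskip
Let $\Lambda'$ be the set of all $s\in\Lambda$ such that $s\ge r_0$ and no descendant of $s$ belongs to $\Lambda$. Start from any element of $\Lambda\cap[r_0,\infty)$ and pass to a descendant in $\Lambda$ as long as there is one. Since $\sigma$ has no branch, the process stops at an element of $\Lambda'$, which is at least as large as the initial element. Thus $\Lambda'$ is infinite.

\smallskip
\emph{Step 3. If $s\in\Lambda'$ and $i\in A^*$, then $|T^ix-R^ix|_s\le\theta_s$.}

Call an index $l$ \emph{bad} if $|T^ix-R^ix|_l>\theta_l$. Let $l$ be a bad index which is equal to $s$ or is a descendant of $s$. The hypothesis of Lemma~\ref{long} must fail for $l$. The windows of positive type acting on $l$ have type greater than $l\ge r_0$. They satisfy this hypothesis by Step~1, because both $0$ and $i$ belong to $A^*$. Consequently, $l$ has a child $n$ such that $|x|_n>3\theta_n$ or $|T^ix|_n>3\theta_n$. As $n$ is a descendant of $s$, we have $|R^ix|_n=|x|_n\le2\theta_n$. Hence $|T^ix|_n>3\theta_n$, and $n$ is bad. If $s$ were bad, repeating this argument would produce a branch of $\sigma$.

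\smallskip
\emph{Step 4. The set $A^*$ has density $0$.}

For $s\in\Lambda'$, choose $j_s$ with $|x(s,j_s)|>2\theta_s$. If $i\in A^*$, Step~3 gives $|(T^ix)(s,j_s+i)|>\theta_s$ while $\|T^ix\|\le1$. By \eqref{outside}, the position $j_s+i$ belongs to a window. Therefore
\[A^*\subset E_s:=\{i\in\mathbb Z:(j_s+i)\bmod\Delta_s\notin[D_s,2D_s)\}.\]
Let $s_1<s_2<\cdots$ be the elements of $\Lambda'$. The set $E_{s_1}\cap\dots\cap E_{s_k}$ is $\Delta_{s_k}$-periodic, and $\Delta_{s_k}$ divides $D_{s_{k+1}}$. It thus has the same number of points in all intervals of length $D_{s_{k+1}}$, so intersecting it with $E_{s_{k+1}}$ multiplies its density by $2/3$. It follows that the upper density of $A^*$ is at most $(2/3)^k$ for every $k$.
\end{proof}

We can now choose the parameters and conclude.

\begin{theorem}\label{family}
Let $X$ be as in Section~2 and $M>1$. There exists a norm-continuous map $\sigma\mapsto T_\sigma$ from $\mathcal C$ to $\mathfrak B_M(X)$ such that for every $\sigma$,
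\begin{enumerate}
\item $T_\sigma$ is invertible, chaotic and $\mathcal U$-frequently hypercyclic, and $T_\sigma^{-1}$ belongs to $\FHC_M(X)$;
\item $T_\sigma$ is frequently hypercyclic if and only if $\sigma$ has a branch.
\end{enumerate}
\end{theorem}

\begin{proof}
Once $L_1,\dots,L_{n-1}$ have been chosen, the numbers $Y_n$ and $\gamma_{n-1}$ are determined. The left-hand sides of \eqref{C1}, \eqref{C2} and \eqref{C3} at rank $n$ then tend to $0$ as $L_n\to\infty$. Any sufficiently large multiple $L_n$ of $\Delta_{n-1}$ thus satisfies the three conditions, and Propositions~\ref{basic}, \ref{positive} and \ref{negative} apply. The inverse of an invertible frequently hypercyclic operator is $\mathcal U$-frequently hypercyclic \cite[Proposition~20]{BR}, so $T_\sigma$ is $\mathcal U$-frequently hypercyclic. It is chaotic because all vectors of $\bigcup_nX_n$ are periodic.
\end{proof}

\begin{theorem}\label{main}
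Let $X=\ell^p(\N)$ with $1\le p<\infty$, or $X=c_0(\N)$. For every $M>1$, the set $\FHC_M(X)$ is complete analytic in $(\mathfrak B_M(X),\mathrm{SOT})$, and also in $(\mathfrak B_M(X),\mathrm{SOT}^*)$ if $X=\ell^2(\N)$.

On any separable Banach space containing a complemented copy of one of these spaces, the set of frequently hypercyclic operators is not Borel, even for the norm topology.
\end{theorem}

\begin{proof}
For each $i$ and each open set $U$, the set $\{(T,x):T^ix\in U\}$ is open in $\mathfrak B_M(X)\times X$. Using a countable basis of $X$, we see that the pairs $(T,x)$ with $x$ frequently hypercyclic for $T$ form a Borel set. Its projection $\FHC_M(X)$ is analytic.

The set of trees on $\N$ having an infinite branch is complete analytic \cite[Section~27.A]{Kechris}. Define a bijection $\iota:\N^{<\N}\to\N$ by letting $\iota(\emptyset)=0$ and letting $(\iota(s^\frown k))_{k\ge0}$ be the increasing enumeration of $\varphi^{-1}(\iota(s))$. To a tree $\tau$ we associate the indicator function $\sigma(\tau)\in\mathcal C$ of $\iota(\tau)\setminus\{0\}$. Then $\sigma(\tau)$ has a branch if and only if $\tau$ has an infinite branch. By Theorem~\ref{family}, $\tau\mapsto T_{\sigma(\tau)}$ is a norm-continuous reduction of a complete analytic set to $\FHC_M(X)$.

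A space as in the last assertion is isomorphic to one of the spaces of Section~2, so the same reduction applies to it.
\end{proof}

In particular, any Borel sufficient condition for frequent hypercyclicity misses some frequently hypercyclic $T_\sigma$, and any Borel necessary condition is satisfied by some $T_\sigma$ which is not frequently hypercyclic.

\section{Ergodic and $\mathcal U$-frequently hypercyclic operators}

Ergodicity is also defined by the existence of an infinite object, and one could expect it to be as complex as frequent hypercyclicity. On Hilbert spaces, this is not the case. In this section, $X$ is a separable reflexive space, $T$ is an operator on $X$, and $B(y,\varepsilon)$ denotes a closed ball. We call a set $K\subset X$ \emph{essential} for $T$ if there exists $\delta>0$ such that for every $N\ge1$, some $x\in K$ satisfies
\[\#\{0\le i<N:T^ix\in K\}\ge\delta N.\]
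The next lemma is a variant of the construction of invariant measures by weak compactness in \cite{GM,GLM}.

\begin{lemma}\label{measure}
A weakly compact set $K$ is essential for $T$ if and only if $\mu(K)>0$ for some ergodic $T$-invariant probability measure $\mu$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is invariant and $\mu(K)>0$. By integration, for each $N$ some orbit visits $K$ at least $\mu(K)N$ times before time $N$. Starting this orbit at its first visit shows that $K$ is essential.

Conversely, let $\delta$ and $(x_N)_{N\ge1}$ witness that $K$ is essential. The set $E=\{(x,t):\|x\|\le t\}\subset(X,\text{weak})\times[0,\infty)$ is locally compact and second countable. Let $\hat E$ be its one-point compactification and $S$ the shift on the compact metrizable space $\hat E^{\N}$. Let $F$ be the set of all $\xi\in\hat E^\N$ with the following property: whenever $\xi_i=(x,t)\in E$, we have $\xi_{i+1}=(Tx,t')\in E$ for some $t'\le\|T\|t$. This set is closed and $S(F)\subset F$. It contains the points $\xi^N=\big((T^ix_N,\|T^ix_N\|)\big)_{i\ge0}$.

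A cluster point $\nu$ of the measures $\frac1N\sum_{i<N}\delta_{S^i\xi^N}$ is $S$-invariant and carried by $F$. It gives mass at least $\delta$ to the closed set of all $\xi$ such that $\xi_0=(x,t)$ with $x\in K$ and $t\le\sup_{w\in K}\|w\|$. The set $\Omega=\{\xi\in F:\xi_0\in E\}$ satisfies $\nu(\Omega)\ge\delta$ and $S(\Omega)\subset\Omega$, so $\nu(\,\cdot\mid\Omega)$ is $S$-invariant. Its image under the map sending $\xi$ to the first component of $\xi_0$ is a $T$-invariant probability measure which charges $K$; recall that the weak and norm topologies of $X$ have the same Borel sets. Some ergodic component of this measure also charges $K$.
\end{proof}

For $y\in X$, $\varepsilon>0$ and $m\ge1$, let $K_T(y,\varepsilon,m)$ be the weakly compact set of all $x\in B(y,\varepsilon)$ such that
\[\#\{0\le i<n:\|T^ix\|\le\varepsilon\}\ge(1-\varepsilon)n\quad\text{for every }n\ge m.\]
The last condition in the next statement corresponds to the positivity of the parameter $c(T)$ of \cite{GM}, which is related in \cite{GMM} to the $\mathcal U$-frequent hypercyclicity of chaotic operators.

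\begin{prop}\label{char}
Let $T$ be an operator on a separable reflexive space $X$.
\begin{enumerate}
\item $T$ is ergodic if and only if for every $y\in X$ and every $\varepsilon>0$, there exists $m$ such that $K_T(y,\varepsilon,m)$ is essential.
\item $T$ is $\mathcal U$-frequently hypercyclic if and only if every ball $B(y,\varepsilon)$ with $\varepsilon>0$ is essential and there exists $c>0$ such that for every non-empty open set $U$, every $\varepsilon>0$ and every $N$, there are $x\in U$ and $n\ge N$ with
\[\#\{0\le i<n:\|T^ix\|<\varepsilon\}>cn.\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mu$ be ergodic with full support. Its images under the dilations $x\mapsto tx$ ($t>0$) have the same properties, so we may assume that $\mu(B(0,\varepsilon))>1-\varepsilon$. By the ergodic theorem, almost every point of $B(y,\varepsilon)$ belongs to some $K_T(y,\varepsilon,m)$. One of these sets has positive measure and is therefore essential.

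Conversely, assume the condition. By Lemma~\ref{measure} and the ergodic theorem, for all $y$ and $\varepsilon$ there is an ergodic measure $\mu$ with
\begin{equation}\label{small}
\mu(B(y,\varepsilon))>0\quad\text{and}\quad\mu(B(0,\varepsilon))\ge1-\varepsilon.
\end{equation}
The set $\mathcal E$ of ergodic invariant measures is a non-empty $G_\delta$ subset of the Polish space of probability measures on $X$. Indeed, invariance is a closed condition, and an invariant $\nu$ is ergodic if and only if $\inf_n\mathrm{Var}_\nu\big(\frac1n\sum_{i<n}g\circ T^i\big)=0$ for every $g$ in a countable family of bounded continuous functions which is stable under products and separates points. By Baire's theorem, it suffices to show that for every non-empty open set $U$, the relatively open set $\{\nu\in\mathcal E:\nu(U)>0\}$ is dense in $\mathcal E$.

Let $\nu\in\mathcal E$, let $z$ belong to its support and let $y\in U-z$. Take any $\varepsilon>0$ with $B(z+y,2\varepsilon)\subset U$, and $\mu\in\mathcal E$ satisfying \eqref{small}. The measure $\nu\otimes\mu$ is invariant under $T\times T$ and charges $B(z,\varepsilon)\times B(y,\varepsilon)$. Since $\nu$ and $\mu$ are ergodic, almost all its ergodic components have marginals $\nu$ and $\mu$. We choose such a component which charges this product of balls. Its image $\nu'$ under $(x,x')\mapsto x+x'$ belongs to $\mathcal E$ and satisfies $\nu'(U)>0$. By \eqref{small}, the Prokhorov distance between $\nu$ and $\nu'$ is at most $\varepsilon$, and $\varepsilon$ can be taken arbitrarily small.

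(2) Let $x$ be a $\mathcal U$-frequently hypercyclic vector. If its visits to a ball have upper density greater than $\delta$, then for every $N$ some interval of length $N$ contains at least $\delta N$ of them. So the ball is essential. The second condition holds for any $c>0$ smaller than the upper density of $\{i:\|T^ix\|<1\}$, because $\varepsilon T^kx\in U$ for some $k$.

For the converse, we use the characterization of \cite{Bon}: $T$ is $\mathcal U$-frequently hypercyclic if for every non-empty open set $V$ there is $\delta>0$ such that, for every non-empty open set $U$ and every $N$, there are $w\in U$ and $n\ge N$ with $\#\{0\le i<n:T^iw\in V\}>\delta n$. Let $B(y,2\varepsilon)\subset V$. By Lemma~\ref{measure}, there is an ergodic measure $\mu$ with $2\beta:=\mu(B(y,\varepsilon))>0$. By the ergodic theorem, we can fix $m$ such that
\[G=\big\{w:\#\{0\le j<m:T^jw\in B(y,\varepsilon)\}\ge\beta m\big\}\]
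has measure greater than $1-c/2$, and then $z$ such that $\mathcal N_T(z,G)$ has density $\mu(G)$. Given $U$, there are arbitrarily large $n$ and vectors $x\in U-z$ such that $\|T^ix\|<\varepsilon(1+\|T\|)^{-m}$ for more than $cn$ integers $i<n$. If $n$ is large, more than $cn/2$ of these integers also satisfy $T^iz\in G$. For each of them, $[i,i+m)$ contains at least $\beta m$ elements of $\mathcal N_T(x+z,V)$. No element is counted more than $m$ times, so $\mathcal N_T(x+z,V)$ has at least $c\beta n/2$ elements in $[0,n+m)$. We can thus take $\delta=c\beta/4$.
\end{proof}

\begin{theorem}
Let $H$ be a separable infinite-dimensional Hilbert space and $M>1$. In $(\mathfrak B_M(H),\mathrm{SOT}^*)$, the set $\ERG_M(H)$ is $\mathbf\Pi^0_3$-complete, and $\UFHC_M(H)$ is the intersection of a $\mathbf\Pi^0_3$ set and a $\mathbf\Sigma^0_3$ set.
\end{theorem}

\begin{proof}
In Proposition~\ref{char}, all quantifiers over $y$, $\varepsilon$, $\delta$, $c$ and $U$ can be restricted to countable sets. Equip $B(y,\varepsilon)$ and $H$ with the weak topology. Since $\langle T^ix,h\rangle=\langle x,T^{*i}h\rangle$, the maps $(T,x)\mapsto T^ix$ are continuous on $\mathfrak B_M(H)\times B(y,\varepsilon)$. Let $K$ stand for $B(y,\varepsilon)$ or for $K_T(y,\varepsilon,m)$. For fixed $\delta$ and $N$, the pairs $(T,x)$ such that $x\in K$ and $\#\{0\le i<N:T^ix\in K\}\ge\delta N$ then form a closed set. Its projection along the compact space $B(y,\varepsilon)$ is closed, so the operators for which $K$ is essential form an $F_\sigma$ set. The condition in (1) and the first condition in (2) are therefore $\mathbf\Pi^0_3$. The last condition in (2) is $G_\delta$ for fixed $c$, and thus $\mathbf\Sigma^0_3$.

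It remains to reduce to $\ERG_M(H)$ the set of all $\alpha\in\{0,1\}^{\N\times\N}$ whose rows are all eventually zero, which is $\mathbf\Pi^0_3$-complete \cite[Section~23.A]{Kechris}. Let $B_{\alpha,k}$ be the backward shift on $\ell^2(\N)$ whose weight sequence $(w_j)_{j\ge 1}$ is the concatenation, for $m=0,1,2,\dots$, of the following words of length $2m+1$. If $\alpha(k,m)=0$, we take $2m$ weights $1$ followed by one weight $M$. If $\alpha(k,m)=1$, we take $m$ weights $1/M$ followed by $m+1$ weights $M$. The series $\sum_j(w_1\cdots w_j)^{-2}$ converges if and only if the $k$-th row of $\alpha$ is eventually zero. The Hilbert sum $B_\alpha=\bigoplus_kB_{\alpha,k}$ has norm $M$ and depends SOT$^*$-continuously on $\alpha$.

If all these series converge, then $B_\alpha$ satisfies the Frequent Hypercyclicity Criterion on the finitely supported vectors. It then has a strongly mixing invariant measure with full support~\cite{MP}, so it is ergodic. If the $k$-th series diverges, then $B_{\alpha,k}$ is not frequently hypercyclic~\cite{BR}. Hence $B_\alpha$ is not frequently hypercyclic, and it is not ergodic.
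\end{proof}

\end{document}
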